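\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title[Compactness and bubbling for critical Schr\"odinger systems]
{Compactness and Bubbling Patterns for Critical Schr\"odinger Systems of Brezis--Nirenberg Type with Sublinear Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We develop a blow-up theory for nonnegative solutions of critical Schr\"odinger systems of Brezis--Nirenberg type in a smooth bounded domain of $\R^N$, $N\ge5$, with any number of components and arbitrary symmetric couplings. When the linear coefficient $\epsilon$ is positive, solutions of bounded energy form a compact set. When $\epsilon\to0$, every family of bounded energy that tends weakly to zero has its largest bubbles at a critical configuration of a Robin--Green function with vector charges. In a convex domain all blow-up occurs at one point. Conversely, we construct multi-bubble solutions with synchronized and segregated groups at every stable critical configuration, and we find the exact size and limiting shape of their dead cores.

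\smallskip
The main difficulty is that the bubbles of a competitive system are not classified and their components need not be superharmonic. We show that the sources of any cluster of bubbles act on positive harmonic functions like a positive measure, up to an error that is negligible when $N\ge5$. This gives a sign in the local Pohozaev identity. In the construction, the nonsmooth coupling is truncated, and the maximum principle removes the truncation afterwards.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main contributions}

This paper concerns the critical system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=\epsilon u_i+\sum_{j=1}^m\beta_{ij}u_j^{p}u_i^{p-1}&\text{in }\Omega,\\[1mm]
u_i\ge0,\quad u_i\in H_0^1(\Omega),&i=1,\dots,m.
\end{cases}
\end{equation}
The domain $\Omega\subset\R^N$ is smooth and bounded, $N\ge5$, $\epsilon>0$, the matrix $(\beta_{ij})$ is real and symmetric, and
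\[
p=\frac{2^*}2=\frac N{N-2}\in(1,2).
\]
Such systems describe standing waves of coupled Schr\"odinger equations, and a negative $\beta_{ij}$ expresses competition. The model case is
\begin{equation}\label{two}
m=2,\qquad\beta_{11}=\beta_{22}=1,\qquad\beta_{12}=\beta .
\end{equation}

For $m=1$ and $\beta_{11}=1$, \eqref{sys} is the problem of Brezis and Nirenberg \cite{BN}, whose concentrating positive solutions are understood in both directions. Han \cite{Han} and Rey \cite{Rey} showed that a single bubble has scale $\epsilon^{1/(N-4)}$ and sits at a critical point of the Robin function. Several bubbles are governed by a Robin--Green function \cite{BLR,KL}, and its stable critical points produce solutions \cite{MP}. In a convex domain there is only one blow-up point \cite{GT}. For solutions of arbitrary sign, Devillanova and Solimini \cite{DS} proved compactness at bounded energy when $\epsilon>0$ and $N\ge7$. In dimensions five and six, sign-changing solutions can blow up while $\epsilon$ tends to a positive limit \cite{ABP}.

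For \eqref{sys} the theory is far less complete. Least energy solutions were studied in \cite{CZ,CL}, and the method of \cite{DS} was applied to systems with $N\ge7$ in \cite{LLW}. Pistoia and Tavares \cite{PT} constructed components concentrating at different points when $N=4$. For $N\ge5$ the coupling is not differentiable where a component vanishes. Guo and Zhang \cite{GZ} overcame this obstacle for \eqref{two} with $\beta<0$. They placed one bubble of each component at two distinct stable critical points of the Robin function, and proved that each component has a dead core around the other bubble. They left open the cases of several bubbles per component and of synchronized groups. See \cite{GGZ} for domains with small holes and \cite{TVY} for other results on dead cores.

These constructions do not say which concentration phenomena are possible. Compactness theorems for strongly coupled systems, such as \cite{DH,DHV}, rely on a classification of the entire solutions. None is available here, and competitive systems do have entire solutions that are not multiples of the standard bubble \cite{CP}.

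We prove that \eqref{sys} nevertheless obeys the laws of the scalar positive problem. Compactness holds for all $N\ge5$ (Theorem~\ref{thm:compact}), and concentration is governed by a Robin--Green function (Theorem~\ref{thm:law}). Neither result assumes anything about the shape, nondegeneracy or separation of the bubbles. In the converse direction we carry out both extensions proposed in \cite{GZ}, and we determine the dead cores asymptotically (Theorems~\ref{thm:exist} and~\ref{thm:dead}).

Two ideas in the blow-up analysis are classical. One is to exploit the sign of the regular part in a Pohozaev identity, as in Schoen's work and in \cite{LZhu}. The other is to work at distance $\sqrt\delta$ from a bubble of scale $\delta$, as in \cite{DS}. At that distance the interaction with the background has size $\delta^{(N-2)/2}$, so for $N=5,6$ it cannot be absorbed by $\epsilon\delta^2$. Our main observation, Lemma~\ref{lem:positive}, is that only a part of size $\delta^{N/2}|\log\delta|$ can have the unfavorable sign.

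\subsection{Notation and main results}

Put $\alpha=(N-2)/2$ and $\R^m_+=[0,\infty)^m$. For $z\in\R^m_+$ and $r>1$ let
\[
F_r(z)=\frac1{2r}\sum_{i,j}\beta_{ij}z_i^rz_j^r,\qquad F=F_p,\qquad f=\nabla F .
\]
We also consider the subcritical approximations
\begin{equation}\label{sysn}
-\Delta u=\epsilon_nu+\nabla F_{p_n}(u),\qquad u\in H_0^1(\Omega;\R^m_+),\qquad 1<p_n\le p,\quad p_n\to p .
\end{equation}
Solutions belong to $C^2(\overline\Omega)$ by the Brezis--Kato argument and Schauder estimates.

\begin{Thm}\label{thm:compact}
Let $N\ge5$ and $\epsilon_n\to\epsilon>0$. Every sequence of solutions of \eqref{sysn} that is bounded in $H_0^1$ has a subsequence converging in $C^2(\overline\Omega)$.
\end{Thm}

Let $G(x,y)=\gamma_N|x-y|^{2-N}-H(x,y)$ be the Dirichlet Green function of $-\Delta$ with unit mass, and let $\varphi_\Omega(x)=H(x,x)$ be the Robin function. Given vectors $q_h\in\R^m_+$ and numbers $b_h\ge0$, $1\le h\le k$, define
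\[
\Psi_{q,b}(\lambda,\xi)=\frac12\sum_h\Big(|q_h|^2\varphi_\Omega(\xi_h)\lambda_h^{N-2}-b_h\lambda_h^2\Big)-\sum_{h<l}(q_h\cdot q_l)\,G(\xi_h,\xi_l)(\lambda_h\lambda_l)^\alpha
\]
on the set $\mathcal C_k$ of $(\lambda,\xi)\in(0,\infty)^k\times\Omega^k$ with distinct $\xi_h$. The \emph{blow-up set} $\mathcal S$ of a sequence consists of the points of $\overline\Omega$ near which it is not uniformly bounded.

\begin{Thm}\label{thm:law}
Let $u_n\not\equiv0$ solve \eqref{sys} with $\epsilon=\epsilon_n\to0$, and suppose that $u_n\rightharpoonup0$ in $H_0^1$. Along a subsequence, $\mathcal S$ is finite, and there are $\delta_n\to0$, $k\ge1$, distinct points $\xi_1,\dots,\xi_k\in\mathcal S\cap\Omega$, vectors $q_h\in\R^m_+\setminus\{0\}$ and numbers $b_h>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta_n^{-\alpha}u_n\to\sum_hq_hG(\cdot,\xi_h)$ in $C^1_{\rm loc}(\overline\Omega\setminus\mathcal S)$. Moreover,
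\[
q_h=\sum_Q\int_{\R^N}f(Q),\qquad b_h=\sum_Q\int_{\R^N}|Q|^2,
\]
where $Q$ runs over the finitely many entire solutions of $-\Delta Q=f(Q)$ that appear at scale $\delta_n$ near $\xi_h$.
\item[(ii)] The limit $\vartheta=\lim\epsilon_n\delta_n^{4-N}$ exists in $[0,\infty)$, and $((1,\dots,1),\xi)$ is a critical point of $\Psi_{q,\vartheta b}$.
\item[(iii)] If $\vartheta>0$, then $\mathcal S=\{\xi_1,\dots,\xi_k\}$.
\end{enumerate}
If $\Omega$ is star-shaped, then boundedness in $H_0^1$ already implies $u_n\rightharpoonup0$, and $\vartheta>0$.
\end{Thm}

\begin{Cor}\label{cor:convex}
Let $\Omega$ be convex. As $\epsilon\to0$, every family of nonzero solutions of \eqref{sys} that is bounded in $H_0^1$ blows up at the unique critical point of $\varphi_\Omega$ and nowhere else. Its largest bubbles have scale comparable to $\epsilon^{1/(N-4)}$.
\end{Cor}

We turn to existence. Let $U_{\lambda,y}(x)=C_N\lambda^\alpha(\lambda^2+|x-y|^2)^{-\alpha}$ be the positive solutions of $-\Delta U=U^{2^*-1}$, and let $PU$ be the projection onto $H_0^1$. Put $A_0=\int U_{1,0}^{2^*-1}=C_N/\gamma_N$ and $B_0=\int U_{1,0}^2$. If $f(a)=a$, then $aU_{\lambda,y}$ is an entire solution. Let $I(a)=\{i:a_i>0\}$, and let $\mathsf A(a)$ be the Hessian of $F$ at $a$ in the variables indexed by $I(a)$, extended by zero to an $m\times m$ matrix. By homogeneity, $\mathsf A(a)a=(2^*-1)a$.

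\begin{Def}\label{def:adm}
A vector $a\in\R^m_+\setminus\{0\}$ with $f(a)=a$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] The eigenvalue $2^*-1$ of $\mathsf A(a)$ is simple, and no other eigenvalue has the form $\frac{(2j+N-2)(2j+N)}{N(N-2)}$ with $j=0,1,2,\dots$
\item[(b)] $\kappa_i(a):=\sum_j\beta_{ij}a_j^p<0$ for every $i\notin I(a)$.
\end{enumerate}
\end{Def}

Condition (a) is the nondegeneracy of the synchronized bubble. Condition (b) says that the bubble repels the absent components. For \eqref{two} with $\beta<0$, both coordinate vectors are admissible.

\begin{Thm}\label{thm:exist}
Let $a_1,\dots,a_k$ be admissible, and let $\Psi=\Psi_{q,b}$ with $q_h=A_0a_h$ and $b_h=B_0|a_h|^2$. Let $\mathcal O\Subset\mathcal C_k$ be open, with $\nabla\Psi\ne0$ on $\partial\mathcal O$ and $\deg(\nabla\Psi,\mathcal O,0)\ne0$. Put $s=\epsilon^{1/(N-4)}$. For every small $\epsilon>0$, problem \eqref{sys} has a solution
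\begin{equation}\label{profile}
u_\epsilon=\sum_{h=1}^ka_hPU_{s\lambda_h,\xi_h}+O(s^\alpha)\quad\text{in }L^\infty(\Omega),
\end{equation}
where $(\lambda,\xi)\in\mathcal O$ depends on $\epsilon$ and $\nabla\Psi(\lambda,\xi)\to0$.
\end{Thm}

\begin{Thm}\label{thm:dead}
In Theorem~\ref{thm:exist}, suppose that $i\notin I(a_h)$ and that $i\in I(a_l)$ for some $l$. Put
\[
\omega=A_0\sum_{l\ne h}a_{li}\lambda_l^\alpha G(\xi_h,\xi_l),\qquad
R_\epsilon=R_N\Big(|\kappa_i(a_h)|\,C_N^p\lambda_h^{N/2}\omega^{p-2}\Big)^{\frac1{N-2}}\epsilon^{\frac2{(N-2)(N-4)}},
\]
where $R_N>0$ is a dimensional constant defined in Section~\ref{sec:dead}. Then, for some fixed $r>0$,
\[
B_{(1-o(1))R_\epsilon}(\xi_h)\subset\{u_{\epsilon,i}=0\}\cap B_r(\xi_h)\subset B_{(1+o(1))R_\epsilon}(\xi_h).
\]
\end{Thm}

Compactness also makes subcritical variational methods available at the critical exponent. The following application is a critical counterpart of a multiplicity theorem of Dancer, Wei and Weth \cite{DWW}.

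\begin{Cor}\label{cor:mult}
Consider \eqref{two}. If $\beta<-1$, then for every $\epsilon>0$ problem \eqref{sys} has solutions of arbitrarily large energy with both components nontrivial. If $\beta\ge-1$ and $\epsilon$ exceeds the first Dirichlet eigenvalue, then zero is the only solution.
\end{Cor}

\begin{Rem}
The existence theorem of \cite{GZ} is the case $k=2$, $a_1=(1,0)$, $a_2=(0,1)$ of Theorem~\ref{thm:exist}. Repeated vectors give several bubbles in a component, vectors with larger support give synchronized groups, and the supports may overlap. The dead cores in \cite{GZ} contain balls of radius $\epsilon^{\varrho}R_\epsilon$ for small $\varrho>0$. Theorem~\ref{thm:dead} removes this loss and adds the matching upper bound.
\end{Rem}

\begin{Rem}
The sign in (b) cannot be reversed. Suppose that \eqref{profile} holds, that $i\notin I(a_h)$, $\kappa_i(a_h)>0$, and $i\in I(a_l)$ for some $l$. By Green's formula, $s^{-\alpha}u_i$ has a positive limit away from the centers. Since $u_i$ is superharmonic in a fixed ball around $\xi_h$, it is positive there. On $B_s(\xi_h)$ we then have $-\Delta u_i\ge c\,\epsilon^{-1}s^{-2}u_i$. This is impossible, because the first eigenvalue of that ball is of order $s^{-2}$.
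\end{Rem}

\begin{Rem}
Theorems~\ref{thm:compact} and~\ref{thm:law} assume bounded energy. Theorem~\ref{thm:law} allows smaller bubbles at the points $\xi_h$, and it does not locate the smaller bubbles when $\vartheta=0$. Theorem~\ref{thm:exist} uses only synchronized bubbles at distinct points.
\end{Rem}

\subsection{Structure of the paper}

Section~2 introduces the concentration scales and three comparison principles. Section~3 proves a lower bound for the scales, from which Theorem~\ref{thm:compact} and Corollary~\ref{cor:mult} follow. Section~4 proves Theorem~\ref{thm:law} and Corollary~\ref{cor:convex}. Section~5 contains the construction and the analysis of dead cores. Appendix~A states two consequences of known scalar results.

\section{Preliminaries}

\subsection{Concentration points and scales}

In this subsection and in Lemmas~\ref{lem:positive} and~\ref{lem:lower}, $u_n$ is a sequence of solutions of \eqref{sysn}, bounded in $H_0^1$, with $\epsilon_n>0$ convergent. We pass to subsequences freely and usually omit $n$. The constants $c,C$ do not depend on $n$. Let $\sigma=\sum_iu_i$, extended by zero outside $\Omega$. In $\Omega$,
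\begin{equation}\label{basic}
\sum_i|\Delta u_i|\le C_0(\sigma+\sigma^{2^*-1}),\qquad-\Delta u_i\ge-C_0\sigma^{p_n}u_i^{p_n-1}.
\end{equation}
The inequality $-\Delta\sigma\le C_0(\sigma+\sigma^{2^*-1})$ holds weakly in all of $\R^N$. For $0<r\le1$, the scaled interior and boundary gradient estimates give
\begin{equation}\label{spread}
\sigma\le Cr^{-\alpha}\text{ in }B_{r/2}(x),\quad\sigma(x)\ge cr^{-\alpha}
\quad\Longrightarrow\quad\sigma\ge c'r^{-\alpha}\text{ in }B_{c'r}(x).
\end{equation}

\begin{Lem}\label{lem:select}
There are $J\ge0$ convergent sequences $x_1,\dots,x_J$ whose limits form the blow-up set $\mathcal S$, such that, with $d(x)=\min_j|x-x_j|$,
\begin{equation}\label{weak}
\sigma\le\max\{C,d^{-\alpha}\}.
\end{equation}
For each $j$ there are points at distance $o(1)$ from $x_j$ where $d^\alpha\sigma\ge c$.
\end{Lem}

\begin{proof}
Let $r(x)=\sigma(x)^{-1/\alpha}$. Choose $x_j$ successively to minimize $r$ on the compact set
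\[
\{x:r(x)\le1\text{ and }r(x)\le|x-x_i|\text{ for all }i<j\},
\]
as long as this set is nonempty. The numbers $r_j=r(x_j)$ are nondecreasing and the balls $B_{r_j/2}(x_j)$ are disjoint. By minimality, $r\ge r_j/2$ on $B_{r_j/2}(x_j)$. By \eqref{spread}, each ball carries a fixed amount of $\int\sigma^{2^*}$, so the process stops after a bounded number of steps.

Keep only the indices with $r_j\to0$. Minimality at the first discarded step, or termination, gives $r\ge\min\{c,d\}$, which is \eqref{weak}. The last assertion follows from \eqref{spread} at distance $cr_j$ from $x_j$.
\end{proof}

The weak limit $u_0$ solves the limiting system, so it is bounded. Also $u_n\to u_0$ in $C^1_{\rm loc}(\overline\Omega\setminus\mathcal S)$.

\begin{Lem}\label{lem:upper}
Let $\xi\in\mathcal S$, let $B=B_{r_0}(\xi)$ with $r_0$ small and fixed, and put $M(\xi)=\max_{\partial B}\sigma$. There are $\delta=\delta_n(\xi)\to0$ and $z=z_n\to\xi$ with $d(z)=\delta$ such that
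\begin{gather}
\sigma\ge c\delta^{-\alpha}\quad\text{in }B_{c\delta}(z),\label{core}\\
\sigma\le CM(\xi)+C\min\{d^{-\alpha},\delta^\alpha d^{2-N}\}\quad\text{in }B.\label{upper}
\end{gather}
\end{Lem}

\begin{proof}
We use a barrier as in the pointwise theory of \cite{DHR}. Fix $\eta>0$ smaller than the constant $c$ of Lemma~\ref{lem:select}, and then $r_0$, so that
\[
C_0(4r_0^2+\eta^{2/\alpha})\le1/J,\qquad(2r_0)^\alpha\sup\textstyle\sum_iu_{0,i}<\eta .
\]
For small $r_0$ we also have $\sigma\le d^{-\alpha}$ in $B$, and in $B$ the distance $d$ is attained by points $x_j\to\xi$.

Let $z$ maximize $d$ on the nonempty set $\{x\in\overline B:d^\alpha\sigma\ge\eta\}$, and put $\delta=d(z)$. The convergence away from $\mathcal S$ gives $\delta\to0$, and \eqref{spread} gives \eqref{core}.

On $B\cap\{d>\delta\}$ we have $-\Delta\sigma\le J^{-1}d^{-2}\sigma$. Let
\[
\Phi=\sum_{x_j\to\xi}\Phi_j,\qquad\Phi_j=\delta^{\alpha-1/2}|x-x_j|^{5/2-N}+M(\xi)|x-x_j|^{-1/2}.
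\]
Then $-\Delta\Phi_j\ge|x-x_j|^{-2}\Phi_j$. The nearest center gives the largest $\Phi_j$, so $-\Delta\Phi\ge J^{-1}d^{-2}\Phi$. Since $\sigma\le\Phi$ on the boundary of this region, the maximum principle gives $\sigma\le\Phi$ inside. As $2^*-1\le7/3$, it follows that in $B$
\[
\sigma^{2^*-1}\le C\sum_j\Big(M(\xi)|x-x_j|^{-7/6}+\delta^{\alpha-N}k\big(|x-x_j|/\delta\big)\Big),\qquad k(t)=\min\{t^{-\frac{N+2}2},t^{-N-\frac56}\}.
\]
Green's formula for $-\Delta-C_0$ in the small ball $B$ gives
\[
\sigma(x)\le CM(\xi)+C\int_B|x-y|^{2-N}\sigma^{2^*-1}(y)\,dy .
\]
The function $k(|x|)$ is radial and integrable, so its Newton potential is at most $C|x|^{2-N}$. This proves \eqref{upper}.
\end{proof}

\subsection{Comparison principles}

The first lemma replaces superharmonicity. Inside a cluster, the negative part of $-\Delta u_i$ may have mass of order $\delta^\alpha$. The error below involves only the much smaller integral of $\sigma^{p_n}$.

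\begin{Lem}\label{lem:positive}
Let $A\subset\Omega$ be open and $u_i\le M$ on $\partial A$. For every nonnegative harmonic function $\zeta\in C^1(\overline A)$,
\[
\int_A(-\Delta u_i)\zeta\ge-C_0M^{p_n-1}\int_A\sigma^{p_n}\zeta .
\]
\end{Lem}

\begin{proof}
Put $g=-\Delta u_i+C_0M^{p_n-1}\sigma^{p_n}$, and solve $-\Delta v=g$ in $H_0^1(A)$. The function $u_i-v$ is subharmonic, so $u_i\le M+v$. On $\{v<0\}$ we therefore have $u_i\le M$, and $g\ge0$ there by \eqref{basic}. Testing with $v^-$ shows that $v\ge0$.

Now test with $\zeta\min\{v/t,1\}$, where $t>0$. The field $\min\{v/t,1\}\nabla v$ is the gradient of a function in $H_0^1(A)$, so it is orthogonal to $\nabla\zeta$. Hence
\[
\int_Ag\zeta\min\{v/t,1\}=\frac1t\int_{\{v<t\}}\zeta|\nabla v|^2\ge0 .
\]
Let $t\to0$. Since $v\in W^{2,2}_{\rm loc}(A)$, we have $g=0$ almost everywhere on $\{v=0\}$. Thus $\int_Ag\zeta\ge0$.
\end{proof}

The second lemma shows that competition cannot hide a bubble from the rest of the domain.

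\begin{Lem}\label{lem:lower}
Let $p_n=p$, and suppose that $\sigma\ge c\delta^{-\alpha}$ in $B_{c\delta}(z)$. Then $\sigma\ge c'\delta^\alpha G(\cdot,z)$ in $\Omega\setminus B_{c\delta}(z)$.
\end{Lem}

\begin{proof}
Let $g=\tau\delta^\alpha\min\{G(\cdot,z),\gamma_N(c\delta)^{2-N}\}$. For small fixed $\tau>0$ we have $g\le\sigma$ in $B_{c\delta}(z)$, and $g$ is harmonic outside this ball. On $\{g>\sigma\}$ we get $-\Delta(g-\sigma)\le C\sigma^{2^*-1}\le Cg^{2^*-1}$. Therefore
\[
(g-\sigma)(x)\le C\tau\delta^\alpha\int_\Omega G(x,y)g^{2^*-2}(y)G(y,z)\,dy .
\]
The $3G$ inequality \cite{CFZ} states that
\[
G(x,y)G(y,z)\le CG(x,z)\big(|x-y|^{2-N}+|y-z|^{2-N}\big).
\]
Since $g^{2^*-2}\le C\tau^{2^*-2}\delta^2(\delta+|y-z|)^{-4}$, its Newton potential is at most $C\tau^{2^*-2}$. For small $\tau$ we obtain $g-\sigma\le\frac12\tau\delta^\alpha G(\cdot,z)$.
\end{proof}

The last lemma is the standard dead-core barrier.

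\begin{Lem}\label{lem:dead}
There is $c_N>0$ with the following property. If $b>0$, $\Delta v\ge bv^{p-1}$ and $0\le v\le c_N(br^2)^{1/(2-p)}$ in $B_r(x)$, then $v(x)=0$.
\end{Lem}

\begin{proof}
Choose $c_N$ so that $\bar v(y)=c_N(b|y-x|^2)^{1/(2-p)}$ solves $\Delta\bar v=b\bar v^{p-1}$. Then $v-\bar v$ is subharmonic where it is positive, so $v\le\bar v$.
\end{proof}

\section{The local Pohozaev estimate and compactness}

\subsection{A lower bound for the concentration scale}

For $x_0\in\R^N$ put $X=x-x_0$ and $Tv=\alpha v+X\cdot\nabla v$. Put also $E(u)=\frac{\epsilon_n}2|u|^2+F_{p_n}(u)$. With $\nu$ the outer normal, the divergence theorem gives
\begin{align}
\int_D(-\Delta v)\cdot Tv&=\int_{\partial D}\Big(\tfrac12|\nabla v|^2X\cdot\nu-\partial_\nu v\cdot Tv\Big),\label{poh1}\\
\int_D(-\Delta u)\cdot Tu&=-\epsilon_n\int_D|u|^2-(N-2)(p-p_n)\int_DF_{p_n}(u)+\int_{\partial D}E(u)X\cdot\nu .\label{poh2}
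\end{align}
Here $v$ is arbitrary and $u$ solves \eqref{sysn}.

\begin{Prop}\label{prop:scale}
In the setting of Lemma~\ref{lem:upper}, let $\mu=\mu_n\in(0,1]$ satisfy
\[
\epsilon_n\ge c\mu^{N-4},\qquad M(\xi)\le C\mu^\alpha .
\]
Assume that either $\mu_n\equiv1$ or $p_n\equiv p$. Then $\liminf\delta_n(\xi)/\mu_n>0$.
\end{Prop}

\begin{proof}
Suppose that $t=\delta/\mu\to0$, and put $\rho=t^{1/2}$. By \eqref{upper},
\begin{equation}\label{rho}
\sigma\le C\mu^\alpha\big(1+(\rho/d)^{N-2}\big)\quad\text{in }B .
\end{equation}

\emph{Step 1: the regions.}
Consider the finitely many sequences $|x_j-z|$ and $\dist(z,\partial\Omega)$. We may assume that their logarithms, divided by $\log t$, converge in $[0,\infty]$. Choose $\gamma\in(\frac14,\frac13)$ different from these limits, and put $R=t^\gamma$. Each of the sequences, divided by $R$, then tends to $0$ or to $\infty$. Set
\[
D=\Omega\cap B_R(z),\qquad A=\{x\in D:d(x)<\rho\}.
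\]
Since $\delta=o(\rho)$ and $\rho=o(R)$, we have $B_{c\delta}(z)\subset A\subset B_{o(R)}(z)$. Moreover, $\sigma\le C\mu^\alpha$ on $\overline D\setminus A$.

If $\dist(z,\partial\Omega)/R\to\infty$, take $x_0=z$. Otherwise take $x_0=z+R\nu_0$, where $\nu_0$ is the outer normal at the boundary point nearest to $z$. In the second case $X\cdot\nu=-R(1+o(1))<0$ on $\partial\Omega\cap B_R(z)$.

Let $g=-\Delta u$, and decompose $u=v+w+h$ in $D$. Here $v$ and $w$ vanish on $\partial D$, and
\[
-\Delta v=g\mathbf 1_A,\qquad-\Delta w=g\mathbf 1_{D\setminus A},\qquad\Delta h=0 .
\]
Thus $0\le h_i\le C\mu^\alpha$. Integrating \eqref{upper} and \eqref{rho} gives
\begin{equation}\label{masses}
\int_A|g|\le C\delta^\alpha,\qquad\int_A\sigma^{p_n}\le C\delta^{N/2}|\log\delta| .
\end{equation}
When $p_n<p$, we have used $\mu=1$ and $\sigma^{p_n}\le1+\sigma^p$.

\emph{Step 2: a lower bound for $\int_Ag\cdot Tu$.}
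By \eqref{masses} and gradient estimates, $|v|+R|\nabla v|\le C\delta^\alpha R^{2-N}$ on $\Omega\cap\partial B_{R/2}(z)$. Apply \eqref{poh1} in $\Omega\cap B_{R/2}(z)$. On $\partial\Omega$ the integrand is $-\frac12|\partial_\nu v|^2X\cdot\nu\ge0$. Hence
\begin{equation}\label{termv}
\int_Ag\cdot Tv\ge-C\delta^{N-2}R^{2-N}=-C\mu^{N-2}t^{(1-\gamma)(N-2)} .
\end{equation}
Since $|g|\le C\mu^\alpha$ on $D\setminus A$, we have $|Tw|\le C\mu^\alpha R^2$ on $A$. Therefore
\begin{equation}\label{termw}
\int_Ag\cdot Tw\ge-C\mu^{N-2}t^{\alpha+2\gamma}.
\end{equation}

Each $Th_i$ is harmonic, and $|Th_i|\le C\mu^\alpha$ on $A$. We claim that $Th_i\ge0$ on $A$. In the interior case this follows from $|\nabla h_i|\le Ch_i/R$ and $|X|=o(R)$. In the boundary case we may assume $h_i>0$. Dilate by $1/R$ and divide by $h_i(z-\frac R2\nu_0)$. By the boundary Harnack inequality and Schauder estimates, the resulting functions are bounded in $C^2$ near the image of $z$. By Hopf's lemma their inner normal derivatives there are bounded below by a positive constant. Since $X=-R(\nu_0+o(1))$ on $A$, we get $X\cdot\nabla h_i\ge0$ on $A$. This proves the claim.

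Lemma~\ref{lem:positive} with $\zeta=Th_i$, together with \eqref{masses}, now gives
\begin{equation}\label{termh}
\int_Ag\cdot Th\ge-C\mu^{N/2}\delta^{N/2}|\log\delta|\ge-C\mu^{N-2}t^2\,\delta^{1/2}|\log\delta| .
\end{equation}
Because $N\ge5$ and $\frac14<\gamma<\frac13$, the exponents of $t$ in \eqref{termv} and \eqref{termw} exceed $2$. Adding the three estimates, we obtain
\begin{equation}\label{below}
\int_Ag\cdot Tu\ge-o(\mu^{N-2}t^2).
\end{equation}

\emph{Step 3: an upper bound.}
Apply \eqref{poh2} in $A$. Since $E(u)$ vanishes on $\partial\Omega$, the boundary term is
\[
O(\mu^{N-2}R\rho^{N-1})=O(\mu^{N-2}t^{\gamma+(N-1)/2})=o(\mu^{N-2}t^2).
\]
The term containing $p-p_n$ is nonpositive. Indeed, it is present only if $\mu=1$. Then $w$ and $h$ are bounded, so
\[
2p_n\int_AF_{p_n}(u)=\int_Ag\cdot u+o(1)=\int_D|\nabla v|^2+o(1).
\]
By \eqref{core} and Sobolev's inequality, the last integral is at least $c>0$. Finally, \eqref{core} gives $\epsilon_n\int_A|u|^2\ge c\mu^{N-4}\delta^2=c\mu^{N-2}t^2$. Thus $\int_Ag\cdot Tu\le-c\mu^{N-2}t^2$, contrary to \eqref{below}.
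\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
If $\xi\in\mathcal S$, Proposition~\ref{prop:scale} with $\mu=1$ contradicts $\delta_n(\xi)\to0$. Hence $\mathcal S$ is empty and $u_n$ is uniformly bounded. The nonlinearities are uniformly H\"older continuous on bounded sets, so elliptic estimates give compactness in $C^2(\overline\Omega)$.
\end{proof}

\subsection{Solutions of large energy}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
If $\beta\ge-1$, then $f_1+f_2\ge(u_1^p-u_2^p)(u_1^{p-1}-u_2^{p-1})\ge0$. Testing the sum of the equations with the first eigenfunction proves the second assertion.

Let $\beta<-1$. For $r\le p$ close to $p$, consider on $H_0^1(\Omega)^2$ the $C^1$ functional
\[
\mathcal I_r(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac\epsilon2|u^+|^2-F_r(u^+)\Big).
\]
Its critical points are nonnegative.

We first show that $u_n$ is bounded whenever $\mathcal I_{r_n}(u_n)$ is bounded, $\mathcal I_{r_n}'(u_n)\to0$ and $r_n\to r$. Otherwise let $v$ be a weak limit of $u_n/\|u_n\|$. The expression $\mathcal I_{r_n}(u_n)-\frac1{2r_n}\mathcal I'_{r_n}(u_n)u_n$ gives $\epsilon\int|v^+|^2=1$. Dividing the equation by $\|u_n\|^{2r_n-1}$ gives $\nabla F_r(v^+)=0$. Since $\beta^2\ne1$, this forces $v^+=0$, a contradiction. In particular, $\mathcal I_r$ satisfies the Palais--Smale condition when $r<p$.

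Let $D_k$ be a large ball in the span of the first $k$ Dirichlet eigenfunctions, and let $\chi_0(w)=(w^+,w^-)$. The radius can be chosen independently of $r$ so that $\mathcal I_r\circ\chi_0\le0$ on $\partial D_k$. Let $\Gamma_k$ consist of the continuous maps $\chi=(\chi_1,\chi_2):D_k\to H_0^1(\Omega)^2$ with $\chi_1(-w)=\chi_2(w)$ and $\chi=\chi_0$ on $\partial D_k$. Put
\[
c_{k,r}=\inf_{\chi\in\Gamma_k}\max_{D_k}\mathcal I_r\circ\chi\le C_k .
\]

The function $F_r$ is homogeneous and negative on the positive diagonal. Hence $F_r(z)\le C_1|z_1-z_2|^{2r}-c|z|^{2r}$ on $\R^2_+$, and so
\[
\mathcal I_r(u)\ge\mathcal J_r(u_1-u_2)-C,\qquad\mathcal J_r(w)=\int_\Omega\Big(\frac14|\nabla w|^2-C_1|w|^{2r}\Big).
\]
For $\chi\in\Gamma_k$, the map $\chi_1-\chi_2$ is odd and is the identity on $\partial D_k$. Lemma~\ref{lem:levels} gives $c_{k,r}\ge ck-C$, uniformly in $r<p$.

For large $k$ the level $c_{k,r}$ is positive. It is then critical, by the deformation lemma made equivariant under the exchange of components. Let $r\uparrow p$. The critical points are bounded in $H_0^1$, and Theorem~\ref{thm:compact} gives a solution of \eqref{sys} with energy at least $ck-C$. By Lemma~\ref{lem:scalar}, both components are nontrivial when $k$ is large.
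\end{proof}

\section{The concentration law}

For $(\lambda,\xi)\in\mathcal C_k$ introduce the vector-valued regular parts
\[
\varrho_h(x)=-\lambda_h^\alpha q_hH(x,\xi_h)+\sum_{l\ne h}\lambda_l^\alpha q_lG(x,\xi_l).
\]
Direct differentiation gives
\begin{equation}\label{grad}
\partial_{\lambda_h}\Psi_{q,b}=-\alpha\lambda_h^{\alpha-1}q_h\cdot\varrho_h(\xi_h)-b_h\lambda_h,\qquad
\nabla_{\xi_h}\Psi_{q,b}=-\lambda_h^\alpha\nabla(q_h\cdot\varrho_h)(\xi_h).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The set $\mathcal S$ is nonempty. Otherwise $\sigma\to0$ uniformly, and $-\Delta\sigma\le o(1)\sigma$ would force $\sigma=0$. Put $\delta=\delta_n=\max_{\xi\in\mathcal S}\delta_n(\xi)$.

\emph{Step 1: the profiles.}
Let $M\to0$ be the maximum of $\sigma$ outside the balls $B_{r_0}(\xi)$, $\xi\in\mathcal S$. Green's formula and \eqref{upper} give $M\le C\delta^\alpha+C(\epsilon_n+M^{2^*-2})M$. Thus $M\le C\delta^\alpha$, and
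\begin{equation}\label{global}
\sigma\le C\min\{d^{-\alpha},\delta^\alpha d^{2-N}\}\quad\text{in }\Omega .
\end{equation}
Group the points $x_j$ into classes whose members are at distance $O(\delta)$, and choose one representative $x_j$ in each class. The functions $\delta^\alpha u(x_j+\delta\,\cdot)$ converge to a profile $Q$, weakly in $D^{1,2}(\R^N)$ and locally uniformly off a finite set. If $x_j$ tends to an interior point, $Q$ is an entire solution. By \eqref{core}, at least one profile is nonzero. For every nonzero profile, Lemma~\ref{lem:lower} gives $z=x_j+O(\delta)$ with
\begin{equation}\label{visible}
\sigma\ge c\delta^\alpha G(\cdot,z)\quad\text{outside }B_{c\delta}(z).
\end{equation}

\emph{Step 2: profiles at the boundary vanish.}
Let $\xi\in\mathcal S\cap\partial\Omega$. Multiply the system by the derivative of $u$ in the direction $\nu(\xi)$, and integrate over $\Omega\cap B_{r_0}(\xi)$. By \eqref{global}, the terms on the sphere are $O(\delta^{N-2})$. Therefore
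\[
\int_{\partial\Omega\cap B_{r_0}(\xi)}|\partial_\nu u|^2\le C\delta^{N-2}.
\]
If a profile at $\xi$ were nonzero, \eqref{visible} would bound the Poisson kernels $-\partial_\nu G(\cdot,z)$ in $L^2(\partial\Omega\cap B_{r_0}(\xi))$. This is impossible, since they converge to the Dirac mass at $\xi$.

\emph{Step 3: the far field.}
Let $\xi_1,\dots,\xi_k\in\Omega$ be the points that carry a nonzero profile, and define $q_h,b_h$ as in (i). Clearly $b_h>0$. Since $N\ge5$, the powers $2$ and $2^*-1$ of $\min\{|y|^{-\alpha},|y|^{2-N}\}$ are integrable on $\R^N$. By \eqref{global} and dominated convergence, $\delta^{-\alpha}f(u)$ and $\delta^{-2}|u|^2$ converge as measures to the sums of point masses $q_h$ and $b_h$ at the points $\xi_h$. Green's formula and elliptic estimates give the convergence in (i), with limit
\[
w=\sum_hq_hG(\cdot,\xi_h).
\]
We have $q_h\in\R^m_+$ because $w\ge0$, and $q_h\ne0$ by \eqref{visible}.

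\emph{Step 4: the balance equations.}
Near $\xi_h$ we have $w=\gamma_Nq_h|x-\xi_h|^{2-N}+\varrho_h$, with all $\lambda_l=1$. Apply \eqref{poh1} and \eqref{poh2} to $u$ in $B_{r_0}(\xi_h)$ with $x_0=\xi_h$, and divide by $\delta^{N-2}$. The boundary term containing $E(u)$ tends to zero. The right side of \eqref{poh1} converges to the same expression for $w$. That expression does not depend on the radius, and letting the radius tend to zero gives the value $\alpha q_h\cdot\varrho_h(\xi_h)$. Hence
\[
\epsilon_n\delta^{4-N}(b_h+o(1))=-\alpha q_h\cdot\varrho_h(\xi_h)+o(1).
\]
In particular, $\vartheta$ exists and is finite. The same computation with $\partial_{x_j}u$ in place of $Tu$ gives $\nabla(q_h\cdot\varrho_h)(\xi_h)=0$. By \eqref{grad}, this proves (ii).

If $\vartheta>0$, then \eqref{global} shows that Proposition~\ref{prop:scale} applies with $\mu=\delta$ at every $\xi\in\mathcal S$. Thus $\delta_n(\xi)\ge c\delta$, and by \eqref{core} the point $\xi$ carries a nonzero profile. This proves (iii).

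\emph{Step 5: star-shaped domains.}
Suppose that $X\cdot\nu\ge0$ on $\partial\Omega$. Identities \eqref{poh1} and \eqref{poh2} give
\[
\frac12\int_{\partial\Omega}|\partial_\nu u|^2X\cdot\nu=\epsilon\int_\Omega|u|^2 .
\]
A weak limit $u_0$ satisfies this identity with $\epsilon=0$. The sum $\sigma_0$ of its components satisfies $|\Delta\sigma_0|\le C\sigma_0$, so Hopf's lemma forces $u_0=0$. Applying the identity to $u_n$ and using Fatou's lemma, we get
\[
\vartheta\sum_hb_h\ge\frac12\int_{\partial\Omega}|\partial_\nu w|^2X\cdot\nu>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
We adapt the argument of \cite{GT}. By \cite{CT}, $\varphi_\Omega$ is strictly convex. Place its minimum at the origin. The function $t^{N-2}G(tx,ty)$ is the Green function of $\Omega/t$, so it is nonincreasing in $t$. Hence $G(tx,ty)$ is nonincreasing as well. Since $q_h\cdot q_l\ge0$, Theorem~\ref{thm:law}(ii) gives
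\[
0=\sum_h\xi_h\cdot\nabla_{\xi_h}\Psi_{q,\vartheta b}\ge\frac12\sum_h|q_h|^2\,\xi_h\cdot\nabla\varphi_\Omega(\xi_h).
\]
Every $\xi_h$ is therefore the origin. The claim follows from $\vartheta>0$ and (iii), applied to arbitrary subsequences.
\end{proof}

\section{Truncated projected reduction}

\subsection{The linear problem}

We work in $\Omega_s=\Omega/s$ with the unknown $s^\alpha u(sy)$, again denoted by $u$. The system becomes
\[
-\Delta u=s^{N-2}u+f(u).
\]
All estimates are uniform for $\mathbf t=(\lambda,\xi)\in\overline{\mathcal O}$. Put
\[
y_h=\xi_h/s,\qquad U_h=U_{\lambda_h,y_h},\qquad W=\sum_ha_hPU_h,\qquad\langle y\rangle=1+\min_h|y-y_h|,
\]
where $P$ now refers to $\Omega_s$. Write $I_h=I(a_h)$, $\mathsf A_h=\mathsf A(a_h)$ and $\mathcal B_h=B_{r/s}(y_h)$. Here $r$ is so small that the balls $B_{2r}(\xi_h)$ are disjoint and lie in $\Omega$. The expansion of $U_h$ at infinity and the maximum principle give
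\begin{equation}\label{proj}
W-a_hU_h=s^{N-2}\varrho_h(sy)+O(s^N)\quad\text{in }\mathcal B_h .
\end{equation}
By Definition~\ref{def:adm}(b), there is $\eta_0>0$ such that, if $|z_j-a_{hj}|\le2\eta_0$ for all $j\in I_h$, then
\begin{equation}\label{cone}
z_j\ge\tfrac12a_{hj}\quad(j\in I_h),\qquad\sum_{j\in I_h}\beta_{ij}z_j^p\le0\quad(i\notin I_h).
\end{equation}
We fix $r$ so small that $|W-a_hU_h|\le\eta_0U_h$ in $\mathcal B_h$.

Let $Z_{h0}=\partial_{\lambda_h}U_h$ and $Z_{hj}=-\partial_{y_j}U_h$ for $1\le j\le N$, where $\partial_{y_j}$ is the $j$th spatial derivative. Let $\chi_h\ge0$ be a fixed radial cut-off function, translated to $y_h$. Let $\zeta_h$ be a radial cut-off at scale $1/s$, supported in $\mathcal B_h$ and equal to one in $B_{r/(2s)}(y_h)$. Define
\[
\mathcal L\phi=-\Delta\phi-\sum_h\mathbf 1_{\mathcal B_h}U_h^{2^*-2}\mathsf A_h\phi,\qquad
\|\phi\|_*=\sup\langle y\rangle^{1/2}|\phi|,\qquad\|g\|_{**}=\sup\langle y\rangle^{5/2}|g| .
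\]
The next lemma follows the usual weighted linear theory; compare \cite{WY}.

\begin{Lem}\label{lem:linear}
For small $s$ and bounded $g$, the problem
\[
\mathcal L\phi=g+\sum_{h,j}c_{hj}\chi_hZ_{hj}a_h,\qquad\phi|_{\partial\Omega_s}=0,\qquad\int\chi_hZ_{hj}\,a_h\cdot\phi=0\quad\text{for all }h,j
\]
has a unique solution $(\phi,c)$, and $\|\phi\|_*\le C\|g\|_{**}$. With $e_0=0$ and $e_j=1$ for $j\ge1$,
\begin{equation}\label{mult}
c_{hj}|a_h|^2\int\chi_hZ_{hj}^2=-\int\zeta_hZ_{hj}\,a_h\cdot g+O\big(s^{e_j+1/2}\|\phi\|_*\big).
\end{equation}
\end{Lem}

\begin{proof}
The function $\mathcal L(\zeta_hZ_{hj}a_h)$ is supported where $\zeta_h$ is not constant, and it is $O(s^{N+e_j})$. Testing with $\zeta_hZ_{hj}a_h$ therefore gives \eqref{mult}. In particular, $|c|\le C\|g\|_{**}+o(1)\|\phi\|_*$. Green's formula gives
\[
\langle y\rangle^{1/2}|\phi(y)|\le C(\|g\|_{**}+|c|)+C\langle y\rangle^{-2}\|\phi\|_* .
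\]
Suppose that $s\to0$, $\|\phi\|_*=1$ and $\|g\|_{**}\to0$. Then, for some $h$, the translates $\phi(y_h+\cdot)$ converge locally to a nonzero decaying solution of
\[
-\Delta\phi_0=U_{\lambda_h,0}^{2^*-2}\mathsf A_h\phi_0\quad\text{in }\R^N .
\]
Iterating the Newton representation gives $\phi_0=O(|y|^{2-N})$, so $\phi_0\in D^{1,2}$. By stereographic projection, the numbers in Definition~\ref{def:adm}(a) are the eigenvalues of $-\Delta$ with weight $U^{2^*-2}$, and the eigenspace of $2^*-1$ is spanned by the derivatives of $U$ in its parameters. Diagonalizing $\mathsf A_h$ shows that $\phi_0$ is $a_h$ times such a derivative. The orthogonality conditions then give $\phi_0=0$, a contradiction. Existence follows from the Fredholm alternative.
\end{proof}

\subsection{The truncated problem}

Let $\Sigma_i$ be the union of the closed balls $\overline{\mathcal B_h}$ with $i\in I_h$. For a constant $K$, to be fixed below, put
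\[
\bar u_i=u_i\quad\text{in }\Sigma_i,\qquad\bar u_i=\min\{u_i^+,Ks^{N-2}\}\quad\text{outside }\Sigma_i .
\]
We solve
\begin{equation}\label{trunc}
-\Delta u=s^{N-2}\bar u+f(\bar u),\qquad u=W+\phi+\psi .
\end{equation}
Let $\mathcal D$ be the bounded open set of $(\mathbf t,\phi,\psi)\in\mathcal O\times C(\overline{\Omega_s};\R^m)^2$ such that
\[
\|\phi\|_*<s^{N-9/4},\qquad\max|\psi|<1,\qquad\max_{\Sigma_i}|\psi_i|<s^{N-1/2}\quad\text{for every }i .
\]
On $\overline{\mathcal D}$ we have $|\phi|\le Cs^{1/4}\langle y\rangle^{2-N}$. Hence, for small $s$,
\begin{equation}\label{near}
|u_j-a_{hj}U_h|\le2\eta_0U_h\quad\text{in }\mathcal B_h,\quad j\in I_h .
\end{equation}
In particular, $u_j>0$ in $\Sigma_j$.

Given a point of $\overline{\mathcal D}$, let $\hat\psi$ vanish on $\partial\Omega_s$ and solve
\[
-\Delta\hat\psi_i=(1-\mathbf 1_{\Sigma_i})f_i(\bar u).
\]
Let $(\hat\phi,c)$ be given by Lemma~\ref{lem:linear} with source
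\[
g_i=s^{N-2}\bar u_i+\mathbf 1_{\Sigma_i}f_i(\bar u)-\sum_ha_{hi}U_h^{2^*-1}-\sum_h\mathbf 1_{\mathcal B_h}U_h^{2^*-2}(\mathsf A_h\phi)_i .
\]
If $\hat\phi=\phi$, $\hat\psi=\psi$ and $c=0$, then \eqref{trunc} holds. For fixed $s$ the sources are bounded and depend continuously on $(\mathbf t,\phi,\psi)$ in $L^{2N}$. Thus $(\hat\phi,\hat\psi,c)$ is a continuous compact map on $\overline{\mathcal D}$.

\begin{Lem}\label{lem:map}
There is $C_1$, independent of $K$, such that for $s$ small in terms of $K$,
\begin{equation}\label{selfmap}
\|\hat\phi\|_*\le C_1s^{N-2},\qquad|\hat\psi|\le C_Ks^2,\qquad\max_{\Sigma_i}|\hat\psi_i|\le C_Ks^N|\log s| .
\end{equation}
Moreover, the numbers $\tilde c_{hj}=s^{2-N-e_j}c_{hj}|a_h|^2\int\chi_hZ_{hj}^2$ satisfy $\tilde c=\nabla\Psi(\mathbf t)+o(1)$, uniformly on $\overline{\mathcal D}$.
\end{Lem}

\begin{proof}
Since $(N-2)(p-1)=2$, the truncation gives
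\begin{equation}\label{absent}
|f_i(\bar u)|\le C_Ks^2\langle y\rangle^{-N}\quad\text{outside }\Sigma_i .
\end{equation}
The part of this source lying in the balls $\mathcal B_l$ has mass $O(s^2|\log s|)$ and is at distance at least $c/s$ from $\Sigma_i$. The remaining part is bounded by $C_Ks^{N+2}$. Green's formula gives both bounds for $\hat\psi$.

Let $i\in I_h$ and $y\in\mathcal B_h$. The components outside $I_h$ contribute $O(s^NU_h^{p-1})=O(s^N\langle y\rangle^{-2})$ to $f_i(\bar u)$. By \eqref{cone} and \eqref{near}, Taylor's formula applies in the other components. Its remainder is at most
\[
C\langle y\rangle^{N-6}\big(s^{2N-4}+s^{2N-9/2}\langle y\rangle^{-1}\big)\le Cs^N\langle y\rangle^{-2}.
\]
Also $U_l^{2^*-1}=O(s^{N+2})$ outside $\mathcal B_l$. Consequently, throughout $\Omega_s$,
\begin{equation}\label{gexp}
g=s^{N-2}\bar u+\sum_h\mathbf 1_{\mathcal B_h}U_h^{2^*-2}\mathsf A_h(W-a_hU_h)+O_K\big(s^{N-1/2}\langle y\rangle^{-2}\big).
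\end{equation}
Since $\bar u_i\le C\langle y\rangle^{2-N}+Ks^{N-2}$, we obtain $\|g\|_{**}\le(C+C_Ks^{1/2})s^{N-2}$. This gives the bound for $\hat\phi$.

Insert \eqref{gexp} into \eqref{mult}. The remainder in \eqref{gexp} contributes $O(s^{N-1/2}|\log s|)$. In $\mathcal B_h$ we have $a_h\cdot\bar u=|a_h|^2U_h+O(s^{N-9/4})$. Using oddness when $j\ge1$, we find
\[
s^{N-2}\int\zeta_hZ_{hj}\,a_h\cdot\bar u=
\begin{cases}s^{N-2}(b_h\lambda_h+o(1)),&j=0,\\ o(s^{N-1}),&j\ge1.\end{cases}
\]
Next use $\mathsf A_ha_h=(2^*-1)a_h$, \eqref{proj}, $\int U_h^{2^*-1}=A_0\lambda_h^\alpha$, and the Taylor expansion of $\varrho_h$ at $\xi_h$. The middle term of \eqref{gexp} then contributes
\[
\begin{cases}
s^{N-2}\big(\alpha\lambda_h^{\alpha-1}q_h\cdot\varrho_h(\xi_h)+o(1)\big),&j=0,\\[1mm]
s^{N-1}\big(\lambda_h^\alpha q_h\cdot\partial_j\varrho_h(\xi_h)+o(1)\big),&j\ge1.
\end{cases}
\]
The conclusion follows from \eqref{grad}.
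\end{proof}

\subsection{The reduced problem}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Increase $C_1$ so that $W_i\le C_1s^{N-2}$ outside $\Sigma_i$, and fix $K=2C_1+1$. By Lemma~\ref{lem:map}, the homotopy
\[
\big(\theta\tilde c+(1-\theta)\nabla\Psi,\ \phi-\theta\hat\phi,\ \psi-\theta\hat\psi\big),\qquad0\le\theta\le1,
\]
has no zero on $\partial\mathcal D$ for small $s$. At $\theta=0$ its Leray--Schauder degree is $\deg(\nabla\Psi,\mathcal O,0)\ne0$. Hence \eqref{trunc} has a solution with $\nabla\Psi(\mathbf t)=o(1)$.

It remains to remove the truncation. The set $\{u_i<0\}$ does not meet $\Sigma_i$. On it $\bar u_i=0$, so $u_i$ is harmonic there. By the maximum principle this set is empty.

By \eqref{cone} and \eqref{near}, only truncated components contribute positively to $f_i(\bar u)$ outside $\Sigma_i$. Hence $f_i(\bar u)\le C_Ks^{N+2}$ there, and $\psi_i\le C_Ks^N$. Outside $\Sigma_i$ we conclude that
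\[
0\le u_i\le2C_1s^{N-2}+C_Ks^N<Ks^{N-2}.
\]
Thus $\bar u=u$. The last estimate and \eqref{selfmap} give $|u-W|\le Cs^{N-2}$ in $\Omega_s$, which is \eqref{profile} after scaling back.
\end{proof}

\subsection{Dead-core formation}\label{sec:dead}

\begin{proof}[Proof of Theorem~\ref{thm:dead}]
It suffices to consider sequences along which $\mathbf t$ converges. Put
\[
L=\epsilon^{-1/(N-2)},\qquad v(z)=s^{2-N}u_i(y_h+Lz),\qquad b=|\kappa_i(a_h)|C_N^p\lambda_h^{N/2}.
\]
Then $L\to\infty$, $sL=\epsilon^{2/((N-2)(N-4))}\to0$, and $0\le v\le K$ for $|z|\le r/(sL)$. Since $|u-a_hU_h|\le Cs^{N-2}$ in $\mathcal B_h$, the $i$th equation becomes
\begin{equation}\label{veq}
\Delta v=(1+o(1))\,b\,(\lambda_h^2L^{-2}+|z|^2)^{-N/2}v^{p-1}
\end{equation}
uniformly on bounded sets. The linear term has been absorbed by means of $v\le K^{2-p}v^{p-1}$.

On $B_{2r_1}$ the coefficient in \eqref{veq} is at least $cr_1^{-N}$. Lemma~\ref{lem:dead} shows that $v=0$ in $B_{r_1}$ for some small fixed $r_1>0$. The source \eqref{absent} therefore vanishes for $|y-y_h|\le r_1L$. As $s^2L^{2-N}=s^{N-2}$, Green's formula gives
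\[
s^{2-N}|\psi_i(y_h+Lz)|\le C(1+|z|)^{-1}+o(1)\qquad\text{for }|z|\le r/(sL).
\]
Together with \eqref{proj} and \eqref{selfmap}, this yields
\begin{equation}\label{match}
|v(z)-\varrho_{hi}(\xi_h+sLz)|\le C|z|^{-1}+o(1),\qquad r_1\le|z|\le r/(sL).
\end{equation}
Here $\varrho_{hi}\ge c>0$ in $B_r(\xi_h)$, and $\varrho_{hi}(\xi_h)=\omega$.

A subsequence of $v$ thus converges locally uniformly to a function $v_0\ge0$ that vanishes near the origin and satisfies
\[
\Delta v_0=b|z|^{-N}v_0^{p-1},\qquad v_0(z)\to\omega\quad\text{as }|z|\to\infty .
\]
This problem has at most one solution, because the difference of two solutions is subharmonic where it is positive. Hence $v_0$ is radial. Being subharmonic, it is nondecreasing in $|z|$, so its zero set is a closed ball $\overline{B_{R_*}}$. Let $R_N$ be this radius for $b=\omega=1$. By scaling,
\[
R_*=R_N(b\omega^{p-2})^{1/(N-2)} .
\]
On compact subsets of $B_{R_*}$, uniform convergence and Lemma~\ref{lem:dead} give $v=0$ for small $\epsilon$. For each $R'>R_*$, uniform convergence and \eqref{match} give $v>0$ when $R'\le|z|\le r/(sL)$. Multiplying the radii by $sL$ completes the proof.
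\end{proof}

\appendix
\section{Auxiliary tools}

The following two facts are used only for Corollary~\ref{cor:mult}.

\begin{Lem}\label{lem:levels}
Let $\mathcal J_r$ and $D_k$ be as in the proof of Corollary~\ref{cor:mult}. Take $D_k$ so large that $\mathcal J_r\le0$ outside it in its linear span. If $\chi:D_k\to H_0^1(\Omega)$ is continuous, odd, and the identity on $\partial D_k$, then $\max\mathcal J_r\circ\chi\ge ck-C$, uniformly for $r<p$ close to $p$.
\end{Lem}

\begin{proof}
This is the argument of Bahri and Lions \cite{BL} and Tanaka \cite{Tan}. By Tanaka's theorem, $\mathcal J_r$ has a critical point $w$ whose value is at most the infimum of these maxima and whose Hessian has at least $k$ nonpositive eigenvalues. The Cwikel--Lieb--Rozenblum inequality bounds the number of nonpositive eigenvalues of $-\Delta-V$ by $C\int V_+^{N/2}$. Since $(r-1)N\le2r$, we get
\[
k\le C\int|w|^{(r-1)N}\le C+C\int|w|^{2r}\le C+C\mathcal J_r(w).\qedhere
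\]
\end{proof}

\begin{Lem}\label{lem:scalar}
For fixed $\epsilon>0$, the positive solutions $v\in H_0^1(\Omega)$ of $-\Delta v=\epsilon v+v^{2^*-1}$ satisfy $\int_\Omega v^{2^*}\le C$.
\end{Lem}

\begin{proof}
The quotient of the nonlinearity by $v^{2^*-1}$ is nonincreasing and tends to one at infinity. Hence the moving plane argument of \cite{FLN} bounds $v$ in a fixed neighborhood of $\partial\Omega$. For a fixed ball with $B_{3R}\Subset\Omega$, the Harnack inequality of Li and Zhang \cite{LZ} gives
\[
\max_{B_R}v\cdot\min_{B_{2R}}v\le C\qquad\text{whenever }\max_{B_R}v\ge1 .
\]
Green's formula gives $\min_{B_{2R}}v\ge c\int_{B_R}v^{2^*-1}$. Thus $\int_{B_R}v^{2^*}\le C$, and a finite covering finishes the proof.
\end{proof}

\end{document}
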